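\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\fh}{f^{\mathrm h}}
\newcommand{\fv}{f^{\mathrm v}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} #2.}

\allowdisplaybreaks

\title{A short proof of well-posedness for the viscous anelastic equations with physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Liu and Titi on strong solutions to the viscous anelastic equations: local well-posedness, and global existence for all data in two dimensions and for small data in three. We show that the Stokes problem with the constraint $\dv(\rho u)=0$ has the usual unweighted $H^2$ regularity, even when $\rho$ vanishes like $z^\alpha$ at the boundary. The density therefore need not be approximated, and one differential inequality gives all three results. The proof covers every $\alpha>0$, in place of $\alpha>3/2$.
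\end{abstract}
{\par\noindent{\bf Keywords:} anelastic equations; physical vacuum; Stokes problem; strong solutions}

\section{Introduction}

Strongly stratified viscous flows at low Mach number are modelled by the system
\begin{equation}\label{eq:anel}
\begin{cases}
\rho(\dt u+u\cdot\nabla u)+\rho\nabla p=\Delta u & \text{in } \Omega,\\
\dv(\rho u)=0 & \text{in } \Omega,
\end{cases}
\end{equation}
for the velocity $u$ and the pressure $p$. The density $\rho$ is prescribed and does not change in time. See \cite{OP} for the origin of the anelastic approximation, and \cite{Mas,OW} for its justification from the compressible equations.

In an isentropic gas with adiabatic exponent $\gamma>1$, hydrostatic balance makes $\rho$ vanish like $z^\alpha$, where $\alpha=1/(\gamma-1)$ and $z$ is the distance to the edge of the gas. This is called a physical vacuum. Liu and Titi \cite{LT} proved that \eqref{eq:anel} is well-posed for smooth positive densities, and for $\rho=z^\alpha(2-z)^\alpha$ with $\alpha>3/2$. We know of no other proof that covers the vacuum. A related isothermal model is treated in \cite{Pas}. The same constraint occurs in the viscous lake equations, where the viscous term is weighted as well; see \cite{LS} for positive depth and \cite{AlT} for weak solutions with vanishing depth.

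Let $\Omega=2\mathbb T^{n-1}\times(0,1)$, $n\in\{2,3\}$, with horizontal variable $x$ of period $2$ and vertical variable $z$. We consider two classes of densities:
\begin{align}
&\text{non-degenerate case:} && \rho\in C^3(\overline\Omega),\quad \min\rho>0;\label{rho:nd}\\
&\text{physical vacuum case:} && \rho=z^\alpha\sigma(z),\quad \alpha>0,\quad 0<\sigma\in C^2([0,1]).\label{rho:pv}
\end{align}
They contain the two classes of \cite{LT}. We write $u=(v,w)$, with $v$ horizontal and $w$ vertical, and impose
\begin{equation}\label{bc}
\dz v=0,\quad w=0\qquad\text{at } z=0,1.
\end{equation}
The initial velocity $u_{in}$ is assumed to satisfy
\begin{equation}\label{data}
u_{in}\in H^2(\Omega),\qquad \dv(\rho u_{in})=0,\qquad\text{and \eqref{bc}}.
\end{equation}
The compatibility condition is that, for some $p_{in}\in H^1_{\loc}(\Omega)$,
\begin{equation}\label{compat}
u_{in,1}:=\rho^{-1}\Delta u_{in}-u_{in}\cdot\nabla u_{in}-\nabla p_{in}
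\quad\text{satisfies}\quad \rho^{1/2}u_{in,1}\in L^2(\Omega).
\end{equation}

\begin{remark}\label{rm:data}
Condition \eqref{compat} holds with $p_{in}=0$ in the non-degenerate case, and also whenever $u_{in}$ vanishes near $z=0$. So it holds for the data of \cite{LT}, which are supported away from the boundary. The particular $p_{in}$ chosen in \cite{LT} is also admissible whenever the left side of their smallness condition, \eqref{small:LT} below, is finite.
\end{remark}

The proof in \cite{LT} has two layers of approximation. For positive $\rho$, the problem is reflected to a torus and solved by a Fourier--Galerkin scheme for both velocity and pressure. The vacuum profile is then approximated by positive ones. This requires weighted estimates that are uniform in the approximation, and separate arguments for the boundary condition and for uniqueness in the limit. Global existence in two dimensions is obtained from a logarithmic Sobolev inequality.

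We work with the given density throughout. The main point is that the stationary problem
\[
-\Delta u+\rho\nabla p=f,\qquad \dv(\rho u)=0,
\]
with \eqref{bc} has the same $H^2$ estimate as the ordinary Stokes problem. In the vacuum case, horizontal derivatives are estimated by translation invariance, and the constraint then gives $w\in H^2$. Hence $\rho\,\dz p\in L^2$, by the vertical equation. To estimate $\dz^2v$, we multiply the horizontal equation by $\rho^{-1}\dz(\rho\,\dz v)$. With this multiplier the pressure enters only through $\rho\,\dz p$, which is already known, and the singular term has a favourable sign. After that, a single Galerkin argument treats both densities and both dimensions.

Several ingredients are borrowed. The evolution argument is the time-derivative method of Kiselev and Ladyzhenskaya \cite{KL}, \cite[Chapter III]{Tem}, set in weighted spaces as in \cite{LS}; it is also used in \cite{LT}. From \cite{LT} we keep the order of the spatial estimates (horizontal derivatives, pressure, vertical derivatives) and the idea of integrating the constraint in $z$, both for $w$ and for test functions. Constructing the pressure as a vertical integral plus a multiplier depending only on $x$ is familiar from the hydrostatic Stokes problem \cite{LTW,Zia}. No result of these papers is assumed below.

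We now state the results. Strong solutions are defined in section \ref{sec:prelim}.

\begin{thm}\label{thm:local}
Let $\rho$ satisfy \eqref{rho:nd} or \eqref{rho:pv}, and let $u_{in}$ satisfy \eqref{data} and \eqref{compat}. For some $T>0$, problem \eqref{eq:anel}, \eqref{bc} has a strong solution on $[0,T]$ with $u(0)=u_{in}$ and
\begin{equation}\label{reg}
\begin{gathered}
u\in L^\infty(0,T;H^2),\qquad \dt u\in L^2(0,T;H^1),\\
\rho^{1/2}\dt u,\ \rho\nabla p\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
In the non-degenerate case, one also has
\begin{equation}\label{reg:nd}
u\in L^2(0,T;H^3),\qquad \nabla p\in L^2(0,T;H^1).
\end{equation}
The strong solution is unique, up to adding a function of time to $p$. In the vacuum case, it is unique even among the relaxed solutions of Definition \ref{def:sol}.
\end{thm}

\begin{thm}\label{thm:global}
The solution in Theorem \ref{thm:local} extends to all $t\ge0$, with \eqref{reg} and, in the non-degenerate case, \eqref{reg:nd} on every bounded interval, in each of the following situations:
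\begin{itemize}
\item[1.] $n=2$;
\item[2.] $n=3$ and $\nm{\rho^{1/2}u_{in}}_{L^2}^3\,\nm{\rho^{1/2}u_{in,1}}_{L^2}<c_0$, where $c_0>0$ depends only on $\rho$.
\end{itemize}
\end{thm}

These statements contain Theorems 1 and 2 of \cite{LT}. In the vacuum case, \cite{LT} controls $\rho\,\dz^2u$ and $\rho^2\nabla p$, while \eqref{reg} controls $\dz^2u$ and $\rho\nabla p$. The smallness condition of \cite{LT} is
\begin{equation}\label{small:LT}
\nm{\rho^{1/2}u_{in}}_{L^2}^2+\nm{\nabla u_{in}}_{L^2}^2+\nm{\rho^{1/2}u_{in,1}}_{L^2}^2\le\mu^2,
\end{equation}
and it implies ours when $\mu^4<c_0$.

Section \ref{sec:prelim} contains the notation and two elementary lemmas. The stationary problem is treated in sections \ref{sec:nd} and \ref{sec:pv}, one for each class of densities. Theorem \ref{thm:local} is proved in section \ref{sec:local}, and Theorem \ref{thm:global} in sections \ref{sec:2d} and \ref{sec:3d}.

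\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Strong solutions]\label{def:sol}
A pair $(u,p)$ with $u\in H^1(0,T;H^1(\Omega))$ is a \emph{strong solution} if, for almost every $t$, we have $u(t)\in H^2(\Omega)$ and $p(t)\in H^1_{\loc}(\Omega)$, system \eqref{eq:anel} holds almost everywhere, and \eqref{bc} holds in the sense of traces.

For a \emph{relaxed solution}, we replace $u(t)\in H^2(\Omega)$ by $u(t)\in H^2_{\loc}(\Omega)$ and $\nabla_hu(t)\in H^1(\Omega)$. The condition on $\dz v$ then means that $\dz v(\cdot,z)\to0$ in $\mathcal D'(2\mathbb T^{n-1})$ as $z\to0,1$.
\end{definition}

Relaxed solutions are introduced only so that our uniqueness statement covers the regularity class of \cite{LT} in the vacuum case.

The operators $\nabla_h,\dvh,\Delta_h$ act in $x$, and the subscripts $t,z$ denote derivatives. The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\nm{\cdot}$. Those of $L^2_\rho:=L^2(\Omega;\rho\,dx\,dz)$ are $\langle\cdot,\cdot\rangle$ and $\nm{\cdot}_\rho$. Constants $C$ depend only on $\rho$ and $n$. We set $\Omega_s=\Omega\cap\{z>s\}$ and
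\[
X=\{(\eta,\zeta)\in H^1(\Omega;\mathbb R^{n-1}\times\mathbb R):\ \zeta|_{z=0,1}=0\},\qquad
V=\{\phi\in X:\ \dv(\rho\phi)=0\}.
\]
Given $f=(\fh,\fv)\in L^2$, we call $u$ a \emph{weak solution of the stationary problem} if
\begin{equation}\label{stokes:weak}
u\in V,\qquad (\nabla u,\nabla\phi)=(f,\phi)\quad\text{for all }\phi\in V.
\end{equation}

Let $S_N$ be the truncation of the Fourier series in $x$ at degree $N$. A \emph{trigonometric polynomial} is a function fixed by some $S_N$; its coefficients are functions of $z$. In the vacuum case, $S_N$ commutes with multiplication by $\rho$ and maps $V$ into $V$. In that case we also have
\begin{equation}\label{rho:prop}
\rho(s)\le C\rho(z)\ \text{ for } s\le z,\qquad
\frac{\rho'}{\rho}=\frac{\alpha}{z}+\beta,\quad \beta:=\frac{\sigma'}{\sigma}\in C^1([0,1]).
\end{equation}

\begin{lm}\label{lm:emb}
For $\phi\in H^1(\Omega)$,
\begin{equation}\label{emb}
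\nm{\phi}_{H^1}\le C(\nm{\phi}_\rho+\nm{\nabla\phi}),\qquad
\nm{\rho^{1/2}\phi}_{L^4}^2\le C\nm{\phi}_\rho^{2-n/2}\nm{\phi}_{H^1}^{n/2}.
\end{equation}
\end{lm}

\begin{proof}
The mean $\bar\phi$ satisfies $|\bar\phi|\le C\nm{\bar\phi}_\rho\le C(\nm{\phi}_\rho+\nm{\phi-\bar\phi})$, so the first bound follows from Poincar\'e's inequality. For $n=3$, the second follows from $\int\rho^2|\phi|^4\le C\nm{\phi}_\rho\nm{\phi}_{L^6}^3$ and $H^1\subset L^6$. For $n=2$, Ladyzhenskaya's inequality gives
\[
\int_{\Omega_s}|\phi|^4\le C\nm{\phi}_{H^1}^2\int_{\Omega_s}|\phi|^2,\qquad 0\le s\le\tfrac12,
\]
with $C$ independent of $s$, by rescaling $z$. In the non-degenerate case take $s=0$. In the vacuum case multiply by $\alpha s^{\alpha-1}$ and integrate over $0<s<1/2$. This produces on both sides the weight $\min\{z,1/2\}^\alpha$, which is comparable to $\rho$. Since $\rho^2\le C\rho$, the bound follows.
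\end{proof}

\begin{lm}\label{lm:orth}
Let $q\in H^1_{\loc}(\Omega)$.
\begin{enumerate}
\item[(a)] In the vacuum case, if $q$ is a trigonometric polynomial and $\rho q_z\in L^2$, then $\rho q$ and $\rho\nabla_hq$ are bounded.
\item[(b)] In both cases, if $\rho\nabla q\in L^2$, then $(\rho\nabla q,\phi)=0$ for all $\phi\in V$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) By \eqref{rho:prop}, each coefficient $c$ of $q$ satisfies
\[
\rho(z)|c(z)|\le C|c(1)|+C\int_z^1\rho|c'|\,ds .
\]
(b) In the non-degenerate case $q\in H^1(\Omega)$, and the divergence theorem applies. In the vacuum case, by applying $S_N$, we may assume that $q$ and $\phi=(\eta,\zeta)$ are trigonometric polynomials. Then
\[
\int_{\Omega_s}\rho\nabla q\cdot\phi=-\int_{2\mathbb T^{n-1}}(\rho q\zeta)(x,s)\,dx.
\]
This tends to $0$ as $s\to0$, by (a) and $\zeta|_{z=0}=0$.
\end{proof}

The form $b(u,\phi,\psi):=\int_\Omega\rho\,(u\cdot\nabla\phi)\cdot\psi$ is continuous on $H^1\times H^1\times H^1$. Taking $q=\phi\cdot\psi$ in Lemma \ref{lm:orth}(b) for smooth $\phi,\psi$, and then using density, we get
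\begin{equation}\label{skew}
b(u,\phi,\psi)=-b(u,\psi,\phi)\qquad\text{for } u\in V,\ \phi,\psi\in H^1.
\end{equation}

\section{The non-degenerate case: the stationary problem}\label{sec:nd}

In this section $\rho$ satisfies \eqref{rho:nd}. We use two textbook facts about scalar Neumann and Dirichlet problems \cite[Chapter 2]{Gri}. In a slab, both follow from horizontal difference quotients. Let $k\in\{0,1\}$.
\begin{enumerate}
\item[(E1)] For a vector field $F\in H^k$, there is $q\in H^{k+1}$ with $(\rho\nabla q,\nabla r)=(F,\nabla r)$ for all $r\in H^1$, and $\nm{\nabla q}_{H^k}\le C\nm{F}_{H^k}$.
\item[(E2)] If $u\in X$, $g\in H^k$, and $(\nabla u,\nabla\phi)=(g,\phi)$ for all $\phi\in X$, then $u\in H^{k+2}$, $-\Delta u=g$, \eqref{bc} holds, and $\nm{u}_{H^{k+2}}\le C(\nm{g}_{H^k}+\nm{u}_{H^1})$.
\end{enumerate}

\begin{prop}\label{prop:nd}
Let $k\in\{0,1\}$, $f\in H^k$, and let $u\in H^{k+1}$ satisfy \eqref{stokes:weak}. Then $u\in H^{k+2}$, \eqref{bc} holds, and $-\Delta u+\rho\nabla p=f$ for some $p\in H^{k+1}$. Moreover,
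\[
\nm{u}_{H^{k+2}}+\nm{\nabla p}_{H^k}\le C(\nm{f}_{H^k}+\nm{u}_{H^{k+1}}).
\]
\end{prop}

\begin{proof}
The constraint gives $\dv u=-u\cdot\nabla\log\rho$. Hence $F:=f+\nabla\dv u$ satisfies $\nm{F}_{H^k}\le C(\nm{f}_{H^k}+\nm{u}_{H^{k+1}})$. Let $p$ be the solution in (E1) for this $F$. By (E2), it suffices to show that
\begin{equation}\label{nd:claim}
(\nabla u,\nabla\phi)=(f-\rho\nabla p,\phi)\qquad\text{for all }\phi\in X.
\end{equation}
Given $\phi\in X$, apply (E1) to the field $\rho\phi\in H^1$. We obtain $q\in H^2$ such that $\phi-\nabla q\in V$, and in particular $q_z|_{z=0,1}=0$. For the test field $\phi-\nabla q$, identity \eqref{nd:claim} follows from \eqref{stokes:weak} and Lemma \ref{lm:orth}(b). For the test field $\nabla q$, we have
\[
(\nabla u,\nabla\nabla q)=(\dv u,\Delta q)=-(\nabla\dv u,\nabla q)=(f-\rho\nabla p,\nabla q).
\]
To check the first equality, we may take $q$ smooth, by expanding it in a Fourier series in $x$ and a cosine series in $z$. We then integrate by parts twice. The boundary terms $u\cdot\nabla q_z$ and $w\Delta q$ vanish, because $w=q_z=0$ at $z=0,1$.
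\end{proof}

\section{The physical vacuum profile: the stationary problem}\label{sec:pv}

In this section $\rho$ satisfies \eqref{rho:pv}.

\begin{prop}\label{prop:pv}
Let $f\in L^2$, and let $u$ satisfy \eqref{stokes:weak}. Then $u\in H^2$, \eqref{bc} holds, and $-\Delta u+\rho\nabla p=f$ for some $p\in H^1_{\loc}$. Moreover,
\[
\nm{u}_{H^2}+\nm{\rho\nabla p}\le C(\nm{f}+\nm{u}_{H^1}).
\]
\end{prop}

We first observe that the constraint alone controls the vertical velocity.

\begin{lm}\label{lm:w}
If $u=(v,w)\in V$ and $\nabla_hu\in H^1$, then $w\in H^2$ and
\[
\nm{w_{zz}}\le C(\nm{u}_{H^1}+\nm{\nabla\nabla_hu}).
\]
\end{lm}

\begin{proof}
By \eqref{rho:prop}, the constraint reads $w_z+\alpha w/z=\theta$, where $\theta:=-\dvh v-\beta w\in H^1$. Integrating $(z^\alpha w)_z=z^\alpha\theta$ from $z=0$ gives
\[
\frac{w(x,z)}{z}=\int_0^1s^\alpha\theta(x,sz)\,ds,\qquad
\dz\Bigl(\frac wz\Bigr)=\int_0^1s^{\alpha+1}\theta_z(x,sz)\,ds.
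\]
The function $\theta_z(x,sz)$ has norm at most $s^{-1/2}\nm{\theta_z}$ in $L^2(\Omega)$. By Minkowski's inequality, $\nm{\dz(w/z)}\le\nm{\theta_z}/(\alpha+3/2)$. Hence $w_{zz}=\theta_z-\alpha\dz(w/z)$ has norm at most $2\nm{\theta_z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pv}]
Put $M=\nm{f}+\nm{u}_{H^1}$. It suffices to bound $\nm{u}_{H^2}$ by $CM$, since $\rho\nabla p=f+\Delta u$.

\step{0}{reduction to trigonometric polynomials}
The pair $(S_Nu,S_Nf)$ also satisfies \eqref{stokes:weak}. Suppose that the proposition holds for these pairs, with $C$ independent of $N$, and with pressures $p_N$ of mean zero on $\Omega_{1/2}$. Then $u\in H^2$ and $S_Nu\to u$ in $H^2$, so \eqref{bc} holds. Also $\rho\nabla p_N\to f+\Delta u$ in $L^2$, so $p_N$ converges in $H^1_{\loc}$ by Poincar\'e's inequality. We may therefore assume that $u=S_Nu$ and $f=S_Nf$.

\step{1}{horizontal derivatives}
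Taking $\phi=-\Delta_hu\in V$ in \eqref{stokes:weak} gives $\nm{\nabla\nabla_hu}\le\nm{f}$. Lemma \ref{lm:w} then gives $\nm{w}_{H^2}\le CM$. Thus
\[
G:=\fh+\Delta_hv,\qquad F:=\fv+\Delta w
\]
satisfy $\nm{G}+\nm{F}\le CM$, and \eqref{stokes:weak} becomes
\begin{equation}\label{pv:weak}
(v_z,\eta_z)-(G,\eta)=(F,\zeta)\qquad\text{for all }(\eta,\zeta)\in V.
\end{equation}

\step{2}{the pressure and the boundary condition}
Define
\[
p_0(x,z)=-\int_z^1\frac{F(x,s)}{\rho(s)}\,ds.
\]
Then $\rho\,\dz p_0=F$, and $\rho p_0$ is bounded by Lemma \ref{lm:orth}(a). Let $W$ be the space of horizontal fields $\eta\in H^1$ with $S_N\eta=\eta$. For $\eta\in W$, set
\[
\Lambda\eta=\int_0^1\rho\,\dvh\eta\,dz,\qquad
\zeta=-\frac1\rho\int_0^z\rho\,\dvh\eta\,ds.
\]
The function $\dvh\eta$ is bounded. By \eqref{rho:prop}, so are $\zeta/z$ and $\zeta_z=-\dvh\eta-(\rho'/\rho)\zeta$. Hence $(\eta,\zeta)\in V$ whenever $\Lambda\eta=0$. Fubini's theorem, which applies by \eqref{rho:prop}, gives $(F,\zeta)=(\rho p_0,\dvh\eta)$. So, by \eqref{pv:weak}, the linear functional
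\[
\eta\mapsto(v_z,\eta_z)-(G,\eta)-(\rho p_0,\dvh\eta)
\]
on $W$ vanishes on the kernel of $\Lambda$. The map $\Lambda$ takes values in the finite-dimensional space of trigonometric polynomials in $x$ alone, of degree at most $N$. The functional therefore equals $\int c\,\Lambda\eta\,dx=(\rho c,\dvh\eta)$ for some $c=c(x)$ in that space. With $p=p_0+c$, we obtain
\[
(v_z,\eta_z)=(G-\rho\nabla_hp,\eta)\qquad\text{for all }\eta\in W.
\]
For each Fourier coefficient of $v$, this is the weak form of a Neumann problem on $(0,1)$ with right side in $L^2$. Hence $v\in H^2$, and
\begin{equation}\label{pv:strong}
\rho\nabla_hp=v_{zz}+G,\qquad \rho p_z=F,\qquad v_z|_{z=0,1}=0.
\end{equation}
These are the required equations and the remaining boundary condition.

\step{3}{the estimate of $v_{zz}$}
Put $y=v_z$, whose coefficients lie in $H^1_0(0,1)$. We have Hardy's identity and inequality
\begin{equation}\label{hardy}
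(y_z,y/z)=\tfrac12\nm{y/z}^2,\qquad \nm{y/z}\le2\nm{y_z}.
\end{equation}
For coefficients in $C_c^\infty(0,1)$, the first is an integration by parts and implies the second; both extend by density. It follows that
\[
Y:=\rho^{-1}(\rho y)_z=y_z+\alpha y/z+\beta y
\]
satisfies $\nm{Y}\le C\nm{y_z}$. Multiply the first equation of \eqref{pv:strong} by $Y$, and integrate by parts in $z$ and then in $x$:
\[
(y_z+G,Y)=\int_\Omega\nabla_hp\cdot(\rho y)_z=-\int_\Omega\nabla_h(\rho p_z)\cdot y=(F,\dvh y).
\]
The boundary term $\rho\nabla_hp\cdot y$ vanishes, since $\rho\nabla_hp$ is bounded by Lemma \ref{lm:orth}(a) and $y=0$ at $z=0,1$. Using the sign in \eqref{hardy} and the bounds of Step 1, we conclude that
\begin{align*}
\nm{y_z}^2\le(y_z,y_z+\alpha y/z)&=(F,\dvh y)-(G,Y)-(y_z,\beta y)\\
&\le CM^2+CM\nm{y_z}.
\end{align*}
Thus $\nm{v_{zz}}\le CM$, with $C$ independent of $N$.
\end{proof}

\section{Local-in-time strong solutions}\label{sec:local}

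We now prove Theorem \ref{thm:local}. The density satisfies either \eqref{rho:nd} or \eqref{rho:pv}, and $n$ is $2$ or $3$.

\step{1}{the Galerkin problem}
By Lemma \ref{lm:emb}, $V$ is a Hilbert space for the inner product $\langle\phi,\psi\rangle+(\nabla\phi,\nabla\psi)$. It embeds compactly in $L^2_\rho$, by Rellich's theorem. The spectral theorem gives fields $e_j\in V$, orthonormal in $L^2_\rho$ and with dense span in $V$, such that
\[
(\nabla e_j,\nabla\phi)=\lambda_j\langle e_j,\phi\rangle\quad\text{for all }\phi\in V,\qquad 0\le\lambda_j\to\infty.
\]
Let $V_m=\operatorname{span}\{e_1,\dots,e_m\}$, let $P_m$ be the orthogonal projection of $L^2_\rho$ onto $V_m$, and set $Ae_j=\lambda_je_j$. Any $\phi\in V_m$ solves \eqref{stokes:weak} with $f=\rho A\phi$, and $\nm{\nabla\phi}^2=\langle A\phi,\phi\rangle$. So Propositions \ref{prop:nd} and \ref{prop:pv}, with Lemma \ref{lm:emb}, give
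\begin{equation}\label{A}
\nm{\phi}_{H^2}\le C(\nm{A\phi}_\rho+\nm{\phi}_\rho)\qquad\text{for }\phi\in V_m.
\end{equation}
Let $u_m(t)\in V_m$ solve the ordinary differential equation
\begin{equation}\label{gal}
\dt u_m+Au_m+P_m(u_m\cdot\nabla u_m)=0,\qquad u_m(0)=P_mu_{in}.
\end{equation}

Conditions \eqref{data} and \eqref{compat} imply $\rho\nabla p_{in}\in L^2$. By \eqref{bc} and Lemma \ref{lm:orth}(b),
\[
\lambda_j\langle u_{in},e_j\rangle=-(\Delta u_{in},e_j)=-\langle u_{in,1}+u_{in}\cdot\nabla u_{in},e_j\rangle.
\]
Thus $Au_m(0)=-P_m(u_{in,1}+u_{in}\cdot\nabla u_{in})$, which converges in $L^2_\rho$. By \eqref{A}, the sequence $u_m(0)$ is Cauchy in $H^2$, and its limit is $u_{in}$ because $u_{in}\in V$. Hence $u_m(0)\cdot\nabla u_m(0)\to u_{in}\cdot\nabla u_{in}$ in $L^2$, and \eqref{gal} gives
\[
\limsup_{m\to\infty}\nm{\dt u_m(0)}_\rho\le\nm{u_{in,1}}_\rho.
\]
Put $a=\nm{u_{in}}_\rho$ and fix any $R>\nm{u_{in,1}}_\rho$. From now on, $m$ is so large that $\nm{\dt u_m(0)}_\rho\le R$.

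\step{2}{uniform estimates}
In this step we write $u$ for $u_m$. Testing \eqref{gal} with $u$ and using \eqref{skew}, we get $\langle u_t,u\rangle+\nm{\nabla u}^2=0$. So $u$ exists for all $t\ge0$, and
\begin{equation}\label{energy}
\nm{u}_\rho\le a,\qquad \int_0^\infty\nm{\nabla u}^2\,dt\le\frac{a^2}{2},\qquad \nm{\nabla u}^2\le a\nm{u_t}_\rho.
\end{equation}
If $\lambda_j=0$, then $e_j$ is constant, so $\langle u_t,e_j\rangle=-b(u,u,e_j)=b(u,e_j,u)=0$. Thus $u_t$ involves only positive eigenvalues, and these are bounded away from zero. By Lemma \ref{lm:emb}, $\nm{u_t}_{H^1}\le C\nm{\nabla u_t}$.

Now differentiate \eqref{gal} in time and test with $u_t$. By \eqref{skew}, \eqref{emb} and Young's inequality,
\begin{align*}
\frac{d}{dt}\nm{u_t}_\rho^2+2\nm{\nabla u_t}^2&=-2b(u_t,u,u_t)\le2\nm{\nabla u}\,\nm{\rho^{1/2}u_t}_{L^4}^2\\
&\le C\nm{\nabla u}\,\nm{u_t}_\rho^{2-n/2}\nm{\nabla u_t}^{n/2}\\
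&\le\nm{\nabla u_t}^2+C_0\nm{\nabla u}^{4/(4-n)}\nm{u_t}_\rho^2,
\end{align*}
where $C_0$ depends only on $\rho$ and $n$. Gr\"onwall's inequality yields
\begin{equation}\label{main}
\nm{u_t(t)}_\rho^2+\int_0^t\nm{\nabla u_t}^2\,ds\le R^2e^{C_0I_m(t)},\qquad
I_m(t):=\int_0^t\nm{\nabla u_m}^{4/(4-n)}\,ds.
\end{equation}

Choose $T>0$ with $C_0T(2aR)^{2/(4-n)}\le1$. As long as $\nm{u_t}_\rho\le2R$ and $t\le T$, the last bound in \eqref{energy} gives $C_0I_m(t)\le1$. Then \eqref{main} gives $\nm{u_t}_\rho\le\sqrt e\,R<2R$. By continuity these bounds persist on $[0,T]$, and so $C_0I_m(T)\le1$.

\step{3}{existence and regularity}
This step applies to any $T$ for which $I_m(T)$ is bounded as $m\to\infty$. By \eqref{energy} and \eqref{main}, $u_m$ is bounded in $L^\infty(0,T;H^1)$, and $\dt u_m$ is bounded in $L^\infty(0,T;L^2_\rho)\cap L^2(0,T;H^1)$. Moreover,
\[
\nm{u_m\cdot\nabla u_m}\le\nm{u_m}_{L^6}\nm{\nabla u_m}_{L^3}\le C\nm{u_m}_{H^1}^{3/2}\nm{u_m}_{H^2}^{1/2}.
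\]
So \eqref{A}, \eqref{gal} and Young's inequality give
\[
\nm{u_m}_{H^2}\le C\bigl(\nm{\dt u_m}_\rho+\nm{u_m}_\rho+\nm{u_m}_{H^1}^3\bigr),
\]
which is bounded on $[0,T]$. By the Arzel\`a--Ascoli theorem, a subsequence of $u_m$ converges in $C([0,T];V)$ to some $u$. The limit satisfies the same bounds, and $u(0)=u_{in}$. We test \eqref{gal} with each $e_j$, pass to the limit, and use density. For almost every $t$, this gives
\begin{equation}\label{weak}
\langle u_t,\phi\rangle+b(u,u,\phi)+(\nabla u,\nabla\phi)=0\qquad\text{for all }\phi\in V.
\end{equation}
In other words, $u(t)$ solves \eqref{stokes:weak} with $f=-\rho(u_t+u\cdot\nabla u)\in L^\infty(0,T;L^2)$. Propositions \ref{prop:nd} and \ref{prop:pv} provide the pressure, normalized to have mean zero on $\Omega_{1/2}$, together with \eqref{bc} and \eqref{reg}. In the non-degenerate case, $\nm{u\cdot\nabla u}_{H^1}\le C\nm{u}_{H^2}^2$ shows that $f\in L^2(0,T;H^1)$. Proposition \ref{prop:nd} with $k=1$ then gives \eqref{reg:nd}.

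\step{4}{uniqueness and continuous dependence}
For any strong solution, the equation gives $\rho\nabla p(t)\in L^2$ for almost every $t$. So \eqref{weak} holds, by \eqref{bc} and Lemma \ref{lm:orth}(b). Let $u,\tilde u\in H^1(0,T;V)$ both satisfy \eqref{weak}, and put $U=u-\tilde u$. By \eqref{skew}, \eqref{emb} and Young's inequality,
\[
\frac{d}{dt}\nm{U}_\rho^2+2\nm{\nabla U}^2=-2b(U,u,U)\le\nm{\nabla U}^2+C(1+\nm{\nabla u}^4)\nm{U}_\rho^2.
\]
Therefore, for $0\le t\le T$,
\[
\nm{U(t)}_\rho^2+\int_0^t\nm{\nabla U}^2\,ds\le\nm{U(0)}_\rho^2\exp\Bigl(C\int_0^T(1+\nm{\nabla u}^4)\,ds\Bigr).
\]
The right side is finite, since $u\in C([0,T];H^1)$. This proves continuous dependence on the data and uniqueness of $u$. The equation then determines $\nabla p$.

\step{5}{relaxed solutions}
It remains to check that, in the vacuum case, a relaxed solution also satisfies \eqref{weak}, so that Step 4 applies to it. Fix a time at which the conditions of Definition \ref{def:sol} hold and $u_t\in H^1$. Lemma \ref{lm:w} gives $w\in H^2\subset L^\infty$. Since $v,\nabla_hu\in H^1\subset L^4$, we get
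\[
f:=-\rho(u_t+v\cdot\nabla_hu+wu_z)\in L^2,\qquad \rho p_z=\fv+\Delta w\in L^2.
\]
By Lemma \ref{lm:orth}(a), $\rho\nabla S_Np\in L^2$. The equation $-\Delta S_Nu+\rho\nabla S_Np=S_Nf$ then shows that $S_Nu\in H^2$, so $S_Nu$ satisfies \eqref{bc} in the sense of traces. By Lemma \ref{lm:orth}(b), $(\nabla S_Nu,\nabla\phi)=(S_Nf,\phi)$ for all $\phi\in V$. Letting $N\to\infty$ gives \eqref{weak}. Theorem \ref{thm:local} is proved. \qed

\section{Global-in-time estimates when $n=2$}\label{sec:2d}

For $n=2$, the exponent in $I_m$ is $2$. Hence \eqref{energy} gives $I_m(T)\le a^2/2$ for every $T$. Step 3 of section \ref{sec:local} yields a solution on every interval $[0,T]$, and these solutions agree by Step 4. This proves the first part of Theorem \ref{thm:global}.

\section{Global-in-time estimates for small data when $n=3$}\label{sec:3d}

Set $c_0=1/C_0$. If $a^3\nm{u_{in,1}}_\rho<c_0$, we can choose $R>\nm{u_{in,1}}_\rho$ with $C_0a^3R\le1$. As long as $\nm{\dt u_m}_\rho\le2R$, estimate \eqref{energy} gives
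\[
C_0I_m(t)=C_0\int_0^t\nm{\nabla u_m}^4\,ds\le C_0\cdot2aR\cdot\frac{a^2}{2}\le1.
\]
Then \eqref{main} gives $\nm{\dt u_m}_\rho\le\sqrt e\,R<2R$. By continuity, $C_0I_m(t)\le1$ for all $t\ge0$, and we conclude as in section \ref{sec:2d}. This completes the proof of Theorem \ref{thm:global}. \qed

\begin{thebibliography}{99}

\bibitem{AlT} B.~Al Taki, Viscosity effect on the degenerate lake equations, \emph{Nonlinear Anal.} 148 (2017), 30--60.

\bibitem{Gri} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{KL} A.~A.~Kiselev and O.~A.~Ladyzhenskaya, On the existence and uniqueness of the solution of the nonstationary problem for a viscous, incompressible fluid, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 21 (1957), 655--680.

\bibitem{LS} C.~D.~Levermore and M.~Sammartino, A shallow water model with eddy viscosity for basins with varying bottom topography, \emph{Nonlinearity} 14 (2001), 1493--1515.

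\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang, On the equations of the large-scale ocean, \emph{Nonlinearity} 5 (1992), 1007--1053.

\bibitem{LT} X.~Liu and E.~S.~Titi, Well-posedness of strong solutions to the anelastic equations of stratified viscous flows, \emph{J. Math. Fluid Mech.} 22 (2020); arXiv:1906.12233. Our comparisons refer to the arXiv version of June 2019.

\bibitem{Mas} N.~Masmoudi, Rigorous derivation of the anelastic approximation, \emph{J. Math. Pures Appl.} 88 (2007), 230--240.

\bibitem{OP} Y.~Ogura and N.~A.~Phillips, Scale analysis of deep and shallow convection in the atmosphere, \emph{J. Atmos. Sci.} 19 (1962), 173--179.

\bibitem{OW} Y.~Ou and P.~Wang, The anelastic approximation and convergence rate for the compressible Navier--Stokes equations with ill-prepared data in bounded domains, arXiv:2611.02831 (2026).

\bibitem{Pas} A.~Passerini, Existence and uniqueness of isothermal, slightly compressible stratified flow, \emph{J. Math. Fluid Mech.} 23 (2021), article 94.

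\bibitem{Tem} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, 3rd ed., North-Holland, Amsterdam, 1984.

\bibitem{Zia} M.~Ziane, Regularity results for Stokes type systems, \emph{Appl. Anal.} 58 (1995), 263--292.

\end{thebibliography}

\end{document}
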